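\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\P{\mathscr{P}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hc{\mathscr{H}}
\newcommand\Cc{\mathscr{C}}
\newcommand\one{\mathbf{1}}
\newcommand\ba{\mathbf{a}}

\title{Undecidability of the best Hardy constants of means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'ales and Pasteczka proved that, for an increasing, symmetric, homogeneous, repetition invariant and concave mean $M$, the best constant in
\[
 \sum_{n=1}^\infty M(x_1,\dots,x_n)\le C\sum_{n=1}^\infty x_n
\]
equals $\lim nM(1,\frac12,\dots,\frac1n)$. We show that without concavity no algorithm can decide whether the inequality holds with this constant. This is so already for the maximum of two concave piecewise linear means, and also for increasing semialgebraic functions of a fixed finite list of power means. In both classes the best constant can still be approximated with an explicit error bound. We also show that the Hardy property of increasing means encodes maximal ergodic inequalities, and we construct a Hardy mean that has no concave Hardy majorant.
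\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Hardy, Carleman and Knopp (see \cite{HLP}) can be merged into one statement. If $p<1$ and $\P_p$ is the $p$th power mean, then
\[
 \sum_{n=1}^\infty \P_p(x_1,\dots,x_n)\le(1-p)^{-1/p}\sum_{n=1}^\infty x_n
\]
for all positive sequences, and the constant, read as $e$ for $p=0$, cannot be lowered.

Following P\'ales and Persson \cite{PalPer04}, one may replace $\P_p$ by any \emph{mean}, that is, any function $M\colon\bigcup_{n\ge1}\R_+^n\to\R_+$ lying between the minimum and the maximum. (Here $\R_+=(0,\infty)$.) The least $C\le\infty$ for which
\begin{equation}\label{hardy}
 \sum_{n=1}^\infty M(x_1,\dots,x_n)\le C\sum_{n=1}^\infty x_n
\end{equation}
holds for all positive summable sequences is the \emph{Hardy constant} $\Hc_\infty(M)$. If it is finite, $M$ is a \emph{Hardy mean}. The best constant for sums of $n$ terms is denoted by $\Hc_n(M)$. The two basic problems are to recognize Hardy means and to find their constants.

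The first problem was solved for quasi-arithmetic means by Mulholland \cite{Mul32}, through comparison with power means, and for Gini means by P\'ales and Persson \cite{PalPer04} and Pasteczka \cite{Pas15}. A general answer to both was found by P\'ales and Pasteczka. Let $\Cc$ be the class of means that are increasing (in the weak sense) in each variable, symmetric, homogeneous and \emph{repetition invariant}. The last property says that the value is unchanged when all entries are repeated the same number of times. Put
\[
 \kappa(M):=\liminf_{n\to\infty}\,n\,M\big(1,\tfrac12,\dots,\tfrac1n\big).
\]

\begin{thm}[{\cite[Proposition 3.1, Theorems 3.3 and 3.4]{PP16}}]\label{thm:PP}
For every mean $M$, the sequence $\Hc_n(M)$ increases to $\Hc_\infty(M)$, and $\Hc_\infty(M)\ge\kappa(M)$. If $M\in\Cc$ is Jensen concave, then
\begin{equation}\label{formula}
 \Hc_\infty(M)=\kappa(M).
\end{equation}
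\end{thm}

This theorem gave the constants of concave Gini means and of Gaussian products of power means, and later those of concave homogeneous deviation and quasideviation means \cite{PP18,PP20}. Several of its hypotheses have since been weakened, but in \cite{PP23b} its authors single out concavity as the one they could not relax. For nonconcave means, the papers \cite{PP23a,PP23b} obtain upper estimates by passing to concave majorants. It is therefore natural to ask for which means of $\Cc$ formula \eqref{formula} holds, and what should replace it for the others.

We prove that these questions have no algorithmic answer. Our results are the following.

--- It is undecidable whether \eqref{formula} holds for $M=\max(M_1,M_2)$, where $M_1,M_2\in\Cc$ are concave and piecewise linear. Each of the two means is covered by Theorem~\ref{thm:PP}, and $M_2$ can be kept fixed (Theorem~\ref{thm:main}(i)).

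--- It is undecidable whether \eqref{formula} holds for $M=K(\P_{-\infty},\P_{-1},\dots,\P_{-N})$, where $\P_{-\infty}=\min$, $N$ is a fixed integer, and $K$ is increasing, homogeneous and semialgebraic (Theorem~\ref{thm:main}(ii)). For comparison, a Gini mean with distinct nonzero parameters is a function of two power means.

--- In both classes $\Hc_\infty(M)-\Hc_n(M)=O(1/\ln n)$, with explicit constants (Theorem~\ref{thm:approx}). Thus the Hardy constant can be computed to any accuracy, although the sharp inequality cannot be decided.

--- In the whole class $\Cc$, the Hardy property can be detected neither by $\kappa$ nor by concave majorants, and it includes the $\ell^p$ boundedness of maximal ergodic operators (Section~\ref{sec:property}).

These are statements about classes of means. They leave room for exact results in special families, and we have not tried to minimize $N$.

All the means in the undecidability theorem are given by finite formulas with rational coefficients. This distinguishes it from the recent note of Kawakubo \cite{Kaw26}, where inequalities between means are undecidable because their parameters are constructive real numbers. We start from the emptiness problem for probabilistic automata, which Blondel and Tsitsiklis \cite{BT00} used for the joint spectral radius, and we borrow from them the device of a reset letter. The potentials in our upper estimates are sub-actions in the sense of ergodic optimization \cite{Jen19}. The dimension count in Lemma~\ref{lem:reg} is modelled on the embedding theorems of Whitney and Takens \cite{Tak81}. For the passage between sums and integrals of means, compare \cite{Pas20}.

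\section{Means, local rules and their basic properties}

Throughout, $|\cdot|$ is the $\ell^1$ norm, $\one=(1,\dots,1)$, and $t^\pm=\max(\pm t,0)$. Semialgebraic sets and functions are defined by polynomial inequalities with rational coefficients, and are handed to algorithms in this form. We use quantifier elimination and the elementary dimension theory of such sets; see \cite{BCR}.

\subsection{Rearrangements and trimmed sums}
If $x\in\R_+^n$ has entries $x_{[1]}\ge\dots\ge x_{[n]}$, put $x^*(s):=x_{[\lceil ns\rceil]}$ for $0<s\le1$. A mean $M\in\Cc$ is an increasing function of $x^*$, since two vectors can be repeated to a common length. Hence it suffices to test \eqref{hardy} on nonincreasing sequences, and for these $M(x_1,\dots,x_n)$ is nonincreasing in $n$.

For $j\ge0$ define the \emph{trimmed sum}
\[
 T_j(x):=\int_{2^{-j}}^1x^*(s)\,ds
 =\min\Big\{\frac1n\sum_{i=1}^n\theta_ix_i:\ 0\le\theta_i\le1,\ \sum_{i=1}^n\theta_i=(1-2^{-j})n\Big\}.
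\]
It is increasing, homogeneous, concave and piecewise linear. Up to normalization, it is the arithmetic mean of what is left after the largest $2^{-j}$ part of the entries has been discarded.

\subsection{Local rules and probabilistic automata}
A \emph{local rule of range $m\ge1$} is a positively homogeneous function $\varphi\colon\R^{m+1}\to\R$ with $|\varphi(a)-\varphi(a')|\le|a-a'|$. For $a\in\ell^1(\Z)$ put
\[
 \Sigma_\varphi(a):=\sum_{k\in\Z}\varphi(a_k,\dots,a_{k+m}),\qquad
 \Gamma(\varphi):=\sup\{\Sigma_\varphi(a):a\ge0,\ |a|=1\}.
\]
As $\Sigma_\varphi$ is Lipschitz on $\ell^1(\Z)$, finitely supported sequences suffice in the supremum. Long constant strings show that $\Gamma(\varphi)\ge\varphi(\one)$.

A \emph{probabilistic automaton with $d$ states} consists of two column-stochastic $d\times d$ matrices $A_1,A_2$, a probability vector $\pi$ and a vector $b\in[-1,1]^d$, all rational. (In the usual terminology, $b$ is the indicator of the accepting states minus the cutpoint.) It is \emph{nonempty} if $b\cdot A\pi>0$ for some finite product $A$ of the matrices $A_1,A_2$, the empty product included.

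\begin{thm}\label{thm:PFA}
There are $d\in\N$ and an algorithm that converts every Turing machine into a probabilistic automaton with $d$ states, which is nonempty if and only if the machine halts.
\end{thm}

The undecidability is due to Nasu and Honda \cite{NH69}. The version with two matrices of fixed size is due to Blondel and Canterini \cite{BC03}, and Hirvensalo \cite{Hir07} obtained $d=25$. Self-contained proofs are given by Rote \cite{Rot24}.

\begin{prop}\label{prop:rule}
From an automaton with $d$ states one can compute local rules $\varphi_1,\varphi_2$ of range $4d+11$, each a minimum of finitely many rational linear forms, such that $\varphi_2$ depends only on $d$, $\varphi_1(\one)<\varphi_2(\one)=0$, and $\varphi:=\max(\varphi_1,\varphi_2)$ satisfies $\Gamma(\varphi)>0$ if and only if the automaton is nonempty.
\end{prop}

\begin{proof}
Put $r:=2d+5$, and let $A_0u:=(u_1+\dots+u_d)\pi$ be the reset matrix. For $u\in[0,\infty)^d$, the \emph{block} $\langle u\rangle_k$ is the sequence with $|u|$ at position $k$, with $u_1,\dots,u_d$ at positions $k+3,\dots,k+d+2$, and with zeros elsewhere. For $u^0,u^1,u^2\in[0,\infty)^d$ consider
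\[
 w=w(u^0,u^1,u^2):=\sum_{i=0}^2\big(\langle u^i\rangle_0+\langle A_iu^i\rangle_{r+i}\big).
\]
This sequence is supported in $[0,3d+9]$, and
\begin{equation}\label{w}
 w_0=|u^0+u^1+u^2|,\quad w_{r+i}=|u^i|,\quad w_1=w_2=w_{d+3}=\dots=w_{r-1}=0.
\end{equation}
For $a=(a_{-d-2},\dots,a_{3d+9})$ define
\[
 \varphi_1(a):=\max_{u^0,u^1,u^2\ge0}\Big(\frac{b\cdot u^0}{120}-\sum_{j=0}^{3d+9}|a_j-w_j|\Big),\qquad
 \varphi_2(a):=-\Big(a_0-\sum_{j=3}^{d+2}a_{-j}\Big)^+ .
\]
The maximum is attained, because $b\cdot u^0\le w_0$. Both functions are concave local rules. By linear programming duality, $\varphi_1$ is a computable minimum of rational linear forms. Clearly $\varphi_2(\one)=0$. For $a=\one$ the error $e=\sum|a_j-w_j|$ is at least $2$, while $b\cdot u^0\le1+e$. So $\varphi_1(\one)<0$. Below, the value of a rule \emph{at position $k$} of a sequence $a$ is its value on $(a_{k+j})_j$.

\emph{Suppose that $\eta:=b\cdot A_{i_l}\cdots A_{i_1}\pi>0$.} Read the word $i_1\dots i_l0$ a total of $n$ times. Start with the block $\langle\pi\rangle_0$. Whenever the last block placed is $\langle u\rangle_k$ and the next letter is $i$, place $\langle A_iu\rangle_{k+r+i}$. Let $a$ be the sum of these disjoint blocks.

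At the first position of each block but the last, the choice $u^i=u$, with the other two vectors zero, gives zero error, since $2r>3d+9$. So there $\varphi_1\ge0$ if $i\ne0$, and $\varphi_1\ge\eta/120$ if $i=0$. At the first position of the last block $\varphi_2\ge-1$. At all other positions $\varphi_2=0$. Hence $\Sigma_\varphi(a)\ge n\eta/120-1$, which is positive for large $n$.

\emph{Suppose that the automaton is empty.} For $u\ge0$ put $V(u):=|u|-\sup_A b\cdot Au$, where $A$ runs over the products of $A_1,A_2$. Then $0\le V(u)\le2|u|$, the function $V$ is $2$-Lipschitz, and
\begin{equation}\label{V}
 V(u)\le V(A_iu)\quad(i=1,2),\qquad b\cdot u+V(u)\le|u|\le V(A_0u).
\end{equation}
The last inequality is the emptiness assumption.

Let $a\ge0$ be finitely supported, and let $I$ be the finite set of positions at which $\varphi_1>\varphi_2$. For $k\in I$ choose maximizers $u_k^0,u_k^1,u_k^2$, let $u_k$ be their sum, and let $e_k$ be the corresponding error. For $k\notin I$, let $-e_k$ be the value of $\varphi_2$ at $k$. We have to prove that
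\begin{equation}\label{goal}
 \sum_{k\in I}b\cdot u_k^0\le120\sum_{k\in\Z}e_k .
\end{equation}
Put $E_k:=e_{k-2}+e_{k-1}+e_k+e_{k+r}+e_{k+r+1}+e_{k+r+2}$. For $k\in I$ and $i\in\{0,1,2\}$, relations \eqref{w} have the following consequences.
\begin{enumerate}[(a)]
\item If $l:=k+r+i\notin I$, then $|u_k^i|\le2E_k$. Indeed, the positions $l-j$ with $3\le j\le d+2$ lie in $[k+d+3,k+r-1]$. Thus $a_l\le e_l+e_k$, while $|u_k^i|\le a_l+e_k$.
\item If $l:=k+r+i\in I$ and $i<i'\le2$, then $a_{k+r+i'}\le e_l$, and so $|u_k^{i'}|\le E_k$.
\item If $k-1\in I$ or $k-2\in I$, then $a_k\le e_{k-1}+e_{k-2}$, and so $|u_k|\le E_k$.
\end{enumerate}
Call $k\in I$ \emph{regular} if $k-1,k-2\notin I$ and $I$ contains one of $k+r,k+r+1,k+r+2$. In this case let $\nu(k)=k+r+i$ be the first of them that lies in $I$. Distinct regular positions differ by at least $3$, so $\nu$ is injective.

If $k\in I$ is not regular, then $|u_k|\le6E_k$ by (a) or (c). Therefore $b\cdot u_k^0+V(u_k)\le18E_k$.

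If $k$ is regular and $l=\nu(k)=k+r+i$, then $|u_k^{i'}|\le2E_k$ for both $i'\ne i$, by (a) and (b). On the positions $l+3,\dots,l+d+2$, the sequence $a$ differs from $u_l$ by at most $e_l$. It differs from $A_iu_k^i$ there by at most $e_k+\sum_{i'\ne i}|u_k^{i'}|$. Hence $|u_l-A_iu_k^i|\le5E_k$, and \eqref{V} gives
\[
 b\cdot u_k^0+V(u_k)\le V(A_iu_k^i)+2E_k+8E_k\le V(u_{\nu(k)})+20E_k .
\]
Now sum over $k\in I$. As $V\ge0$ and $\nu$ is injective, the terms containing $V$ can be cancelled. Since $\sum E_k=6\sum e_k$, we obtain \eqref{goal}.
\end{proof}

\subsection{Storing a sequence in power means}\label{sec:reg}
A power mean depends on all entries of a vector. We show that finitely many power means can nevertheless hold a sliding window of a prescribed sequence, with no trace of its earlier terms.

Fix $N\ge2$. For a nonincreasing function $f\colon\R_+\to\R_+$ define $S(t),y(t)\in\R_+^{N+1}$ by
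\[
 S_j(t):=\int_0^tf^{-j}\quad(0\le j\le N),\qquad y_0:=f,\qquad y_j(t):=\Big(\frac t{S_j(t)}\Big)^{1/j}\quad(1\le j\le N).
\]
Each $y_j$ is nonincreasing. If $f=x_i$ on $(i-1,i]$, then $y(n)$ is the vector of the means $\P_{-\infty},\P_{-1},\dots,\P_{-N}$ of $x_1,\dots,x_n$. For $S\in\R_+^{N+1}$ put
\[
 \mu(S):=\frac{S_0^2}{S_1},\qquad Q(S):=\Big(\frac{S_{j-1}S_{j+1}}{S_j^2}\Big)_{j=1}^{N-1}.
\]
The fibres of $Q$ are the orbits of the group $G$ of matrices $\operatorname{diag}(\lambda\rho^{j+1})_{j=0}^N$, where $\lambda,\rho>0$. Such a matrix multiplies $\mu$ by $\lambda$. The kernel of $dQ$ at $S$ is spanned by $S$ and $JS$, where $J:=\operatorname{diag}(j+1)_{j=0}^N$.

An \emph{observable of weight $e\in\{0,1\}$} is a function $\mu^e\cdot(h\circ Q)$, where $h$ is semialgebraic, of class $C^2$ and compactly supported in $\R_+^{N-1}$. Given $f$, we evaluate observables at $S(t)$ and regard them as functions of $t$.

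\begin{lem}\label{lem:reg}
Let $m\ge1$ and $N=2m+8$. There are observables $\chi_i\ge0$ of weight $1$ and $\R^m$-valued observables $X_i$ of weight $0$, indexed by $i\in\Z/3\Z$, and a compact set $Y\subset\{1\}\times(1,\infty)^N$ with the following property. For every $a\in[0,1]^\Z$ there are a nonincreasing $f_a\colon\R_+\to\R_+$ and an increasing sequence $(t_s)_{s\in\Z}$ in $\R_+$ such that, for $f=f_a$:
\begin{enumerate}[\rm(1)]
\item $y(t)/y_0(t)\in Y$ for all $t>0$;
\item on $[t_s,t_{s+1}]$ the function $\chi_s$ increases from $0$ to $1$, and
\[
 \chi_{s-1}=1-\chi_s,\quad\chi_{s+1}=0,\quad X_{s-1}=\ba_{s-1},\quad X_s=\ba_s,
\]
where $\ba_s:=(a_{s-m-1},\dots,a_{s-2})$;
\item if $a$ is periodic, then it has a period $p$ for which $t_{s+p}=4^pt_s$ and $f(4^pt)=4^{-p}f(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. Polygons.} Let $(g_k)_{k\in\Z}$ be a sequence bounded above and below by positive constants. Let $f$ take the values $2^{-k}$ on consecutive intervals of lengths $2^kg_k$. Then $S(t)$ runs along the polygon with vertices
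\[
 v_k:=\sum_{i<k}g_i\xi_i,\qquad\text{where }\xi_i:=\big(2^{i(j+1)}\big)_{j=0}^N .
\]
We call $[v_k,v_{k+1}]$ its \emph{edge $k$}. At the point $v_k+\theta\xi_k$ of this edge,
\begin{equation}\label{ratio}
 \Big(\frac{y_j}{y_0}\Big)^j=\frac{\theta+\sum_{i\ge1}2^{-i}g_{k-i}}{\theta+\sum_{i\ge1}2^{-i(j+1)}g_{k-i}} .
\end{equation}
The matrix $\sigma:=\operatorname{diag}(2^{j+1})\in G$ maps $\xi_i$ to $\xi_{i+1}$ and preserves $\mu$ and $Q$. Any $N+1$ consecutive vectors $\xi_i$ form a basis (Vandermonde). Write $\prod_{j=0}^N(z-2^{j+1})=\sum_iq_iz^i$, with $q_i=0$ for $i\notin[0,N+1]$. Then $q_0\neq0$ and $\sum_iq_i\xi_{k+i}=0$ for every $k$. Hence the vectors
\[
 \eta_{k,l}:=\sum_{i<l}q_i\xi_{k-l+i}
\]
vanish unless $1\le l\le N+1$. Also $\eta_{k,1}=q_0\xi_{k-1}$ and $\eta_{k,N+1}=-\xi_k$. Let $U_k$ be the span of
\begin{equation}\label{basis}
 \xi_{k-1},\quad\xi_k,\quad\eta_{k,l}\quad(2\le l\le N,\ l\equiv k\bmod2).
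\end{equation}
These vectors are independent, being triangular with respect to $\xi_{k-N},\dots,\xi_k$. We have $\dim U_k\le N/2+2\le N-3$.

\emph{Step 2. A base polygon.} Fix a multiple $n$ of $6$ with $n\ge2N+2$. An $n$-periodic sequence $g^*$ gives a $\sigma^n$-invariant polygon $\Pi$ with vertices $v_k^*$. We claim that $g^*$ can be chosen positive and rational so that
\begin{enumerate}[(a)]
\item if $z,z'\in\Pi$ and $Q(z)=Q(z')$, then $z'$ is the image of $z$ under a power of $\sigma^n$;
\item if $z$ lies on the edge $k$ of $\Pi$, then $\alpha z+\beta Jz\notin U_k$ for all $(\alpha,\beta)\ne(0,0)$.
\end{enumerate}
We have $v_k^*=(I-\sigma^{-n})^{-1}\sum_{i=k-n}^{k-1}g_i^*\xi_i$. So $v_k^*$ is an invertible affine function of $g^*_{k-N-1},\dots,g^*_{k-1}$ when the other weights in a period are fixed.

Suppose that (a) fails. After applying powers of $\sigma^n$, and interchanging the points if necessary, we may assume that $z,z'$ lie on edges $k,k'$ with $0\le k<n$ and $0\le k'-k\le n/2$. Then $z'=\gamma z$ with $\gamma\in G\setminus\{I\}$, that is,
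\[
 (\gamma-I)v_k^*=\sum_{i=k}^{k'-1}g_i^*\xi_i+\theta'\xi_{k'}-\theta\gamma\xi_k
\]
for some real $\theta,\theta'$. The weights on the right are among the fixed ones, and $\gamma-I$ has rank at least $N$. As $(\gamma,\theta,\theta')$ involves four parameters, $v_k^*$ is confined to a semialgebraic subset of $\R^{N+1}$ of dimension at most $5$.

If (b) fails, then $(\alpha I+\beta J)(v_k^*+\theta\xi_k)\in U_k$, and $\alpha I+\beta J$ has rank at least $N$. The parameters are $\theta$ and the ratio $\alpha:\beta$. So $v_k^*$ is confined to a set of dimension at most $\dim U_k+3\le N$.

By Fubini's theorem, the bad choices of $g^*\in\R_+^n$ form a null set. This set is semialgebraic, hence nowhere dense, and the claim follows.

\emph{Step 3. Perturbed polygons.} For a small rational $\delta>0$ and $a\in[0,1]^\Z$ put
\[
 g_k:=g_k^*+\delta\sum_pa_pq_{k-2p}.
\]
Let $f_a$ be the corresponding step function, and let $t_s$ be the time at which $S$ reaches $v_{2s}$. Property (1) follows from \eqref{ratio}. Property (3) holds for every period $p$ of $a$ that is divisible by $n$. Moreover,
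\[
 v_k=v_k^*+\delta\sum_pa_p\eta_{k,k-2p}.
\]
Thus the edges $k-1$ and $k$ of every perturbed polygon lie in the affine space $L_k:=v_k^*+U_k$. Use the coordinates on $L_k$ given by \eqref{basis}. On both edges, the coordinate belonging to $\eta_{k,k-2p}$ equals $\delta a_p$, provided that $2\le k-2p\le N$. For $k\in\{2s,2s+1\}$ this covers $s-m-3\le p\le s-1$. Hence, on these edges, $\ba_{s-2},\dots,\ba_{s+1}$ are restrictions of affine functions on $L_k$ that do not depend on $a$.

Let $\psi_0$ be a nondecreasing semialgebraic $C^2$ function which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. On $L_{2s}$ put $\psi:=\psi_0(\theta/g^*_{2s})$, where $\theta$ is the coordinate belonging to $\xi_{2s}$. On $L_{2s+1}$ put $\psi:=1$. On the edges $k=2s$ and $k=2s+1$ of the polygon of $a$ we prescribe the values
\begin{equation}\label{presc}
\begin{gathered}
 \chi_{s-1}=1-\psi,\qquad\chi_s=\psi,\qquad\chi_{s+1}=0,\\
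 X_{s-1}=\ba_{s-1},\qquad X_s=\ba_s,\qquad X_{s+1}=(1-\psi)\ba_{s-2}+\psi\,\ba_{s+1}.
\end{gathered}
\end{equation}
The right-hand sides are semialgebraic $C^2$ functions on $L_k$. For small $\delta$, these functions also give the prescribed values on the last quarter of the edge $k-1$. The matrix $\sigma^n$ maps the polygon of $a$ onto the polygon of a shift of $a$. It preserves the prescribed values, because $3$ divides $n/2$. Since \eqref{presc} implies (2), it remains to realize these values by observables.

\emph{Step 4. Gluing.} Let $z\in[v_k^*,v_{k+1}^*)$, where $0\le k<n$. By (b), the restriction of $Q$ to $L_k$ is an immersion at $z$. Compose it with a suitable coordinate projection and invert locally. This gives a neighbourhood $O\subset L_k\cap\R_+^{N+1}$ of $z$, a ball $\Omega\ni Q(z)$, and a smooth semialgebraic map $R\colon\Omega\to O$ such that $R(Q(z'))=z'$ whenever $z'\in O$ and $Q(z')\in\Omega$. We take rational balls, so that all coefficients are rational.

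If $\Omega$ and $\delta$ are small enough, then the following holds. Every point $z'$ of a perturbed polygon with $Q(z')\in\Omega$ is moved by a power of $\sigma^n$ to a point of $O$ lying on the edge $k$, or on the last quarter of the edge $k-1$, of a perturbed polygon. Indeed, a sequence of counterexamples, moved to the edges $0,\dots,n-1$, would accumulate at a point of $\Pi$ with the same value of $Q$ as $z$. By (a), that point is a translate of $z$. But the first coordinate increases strictly along $\Pi$, so $z$ lies only on the edge $k$ and possibly at the end of the edge $k-1$. This is a contradiction.

Cover the compact set $Q(\Pi)$ by finitely many such balls $\Omega_\nu$, with maps $R_\nu$ into $L_{k_\nu}$. Choose semialgebraic $C^2$ functions $\omega_\nu\ge0$, compactly supported in $\Omega_\nu$, whose sum is $1$ near $Q(\Pi)$. Now fix $\delta$ so small that the preceding paragraph applies to every $\nu$, and that $\sum\omega_\nu\circ Q=1$ on all perturbed polygons.

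Consider one of the functions in \eqref{presc}. Let $e$ be its required weight, and let $w_\nu$ be its expression on $L_{k_\nu}$. Put
\[
 h:=\sum_\nu\omega_\nu\cdot\big((w_\nu/\mu^e)\circ R_\nu\big).
\]
Then $\mu^e\cdot(h\circ Q)$ takes the prescribed values on all perturbed polygons. It is nonnegative in the case of the $\chi_i$.
\end{proof}

\section{Main results}

We first show that every local rule can be built into a mean, and that the Hardy constant of this mean can be found exactly in terms of $\Gamma$. For a local rule $\varphi$ of range $m$ put $N:=2m+2$, $c:=\sum_{j=1}^N(1-2^{-j})$ and
\[
 D_j:=T_{2j}-3T_{2j+1}+2T_{2j+2},\qquad
 M_\varphi:=\frac1c\Big(\sum_{j=1}^NT_j+\frac13\varphi(D_m,\dots,D_0)\Big).
\]

\begin{thm}\label{thm:trim}
The function $M_\varphi$ is a mean of the class $\Cc$, and it is concave if $\varphi$ is concave. Furthermore,
\[
 \Hc_\infty(M_\varphi)=\frac{\ln2}{c}\Big(\frac{N(N+1)}2+\frac{\Gamma(\varphi)}3\Big),\qquad
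 \kappa(M_\varphi)=\frac{\ln2}{c}\Big(\frac{N(N+1)}2+\frac{\varphi(\one)}3\Big).
\]
\end{thm}

\begin{proof}
The coefficients with which a given $T_j$ occurs in $D_0,\dots,D_m$ have absolute values summing to at most $3$. Hence $M_\varphi$ is an increasing homogeneous function of $(T_1,\dots,T_N)$, concave if $\varphi$ is concave. On constant vectors all $D_j$ vanish, so $M_\varphi(\one)=1$. This proves the first sentence. The formula for $\kappa$ follows from $nT_j(1,\dots,\frac1n)\to j\ln2$, which gives $nD_j(1,\dots,\frac1n)\to\ln2$.

Let $f\ge0$ be bounded, nonincreasing and integrable on $\R_+$. Let $\mathsf M(t)$ be obtained from $M_\varphi$ by replacing $T_j$ with
\[
 \int_{2^{-j}}^1f(st)\,ds=\frac1t\int_{2^{-j}t}^tf .
\]
Then $\mathsf M$ is nonincreasing and $0\le\mathsf M\le f(0+)$. The displayed expression has integral $j\ln2\int f$ over $t\in\R_+$. The quantity $D_j$ turns into $\Delta(4^{-j}t)/t$, where
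\[
 \Delta(t):=2\int_{t/4}^{t/2}f-\int_{t/2}^tf\ge0,\qquad\int_0^\infty\Delta(t)\frac{dt}t=\ln2\int f .
\]
By the homogeneity of $\varphi$,
\begin{equation}\label{int}
 c\int_0^\infty\mathsf M=\frac{N(N+1)}2\ln2\int f+\frac13\int_1^4\Sigma_\varphi\big((\Delta(4^kt))_{k\in\Z}\big)\frac{dt}t .
\end{equation}
The last integral is at most $\Gamma(\varphi)\ln2\int f$. Given a nonincreasing summable sequence $x$, take $f=x_n$ on $(n-1,n]$. Then $M_\varphi(x_1,\dots,x_n)=\mathsf M(n)\le\int_{n-1}^n\mathsf M$, and the upper estimate of $\Hc_\infty(M_\varphi)$ follows.

Conversely, let $a\ge0$ have finite support in $\N$, and let $f$ be the sum of the indicators of $(0,4^k]$ with the weights $4^{-k}a_k$. Then $\int f=|a|$. The function $\Delta_0$ associated with the indicator of $(0,1]$ vanishes outside $(1,4)$. Hence $\Delta(4^kt)=a_k\Delta_0(t)$ for $1\le t\le4$, and the last integral in \eqref{int} equals $\Sigma_\varphi(a)\ln2$. For $x_n:=f(n)+\varepsilon2^{-n}$ we have
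\[
 \sum_nx_n=|a|+\varepsilon,\qquad\sum_nM_\varphi(x_1,\dots,x_n)\ge\sum_n\mathsf M(n)\ge\int_0^\infty\mathsf M-f(0+).
\]
Shifting $a$ far to the right makes $f(0+)$ arbitrarily small and changes neither $|a|$ nor $\Sigma_\varphi(a)$. Letting also $\varepsilon\to0$, we get the lower estimate.
\end{proof}

For example, $\varphi(a_0,a_1)=|a_0-a_1|$ has $\Gamma(\varphi)=2$ and gives
\[
 M_\varphi=\tfrac{16}{147}\max(6T_1+2T_2+5T_4,\ 4T_2+6T_3+T_4).
\]
Both concave means under the maximum have Hardy constant $\frac{480}{147}\ln2=\kappa(M_\varphi)$, whereas $\Hc_\infty(M_\varphi)=\frac{512}{147}\ln2$.

For functions of power means we recover the sign of $\Gamma$, which is all we need.

\begin{thm}\label{thm:power}
Let $m\ge1$ and $N=2m+8$. There is an algorithm that converts every semialgebraic local rule $\varphi$ of range $m$ into an increasing, homogeneous, semialgebraic function $K\colon\R_+^{N+1}\to\R_+$ with $K(\one)=1$, in such a way that the mean
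\[
 M:=K(\P_{-\infty},\P_{-1},\dots,\P_{-N})\in\Cc
\]
satisfies $\Hc_\infty(M)=\kappa(M)$ if and only if $\Gamma(\varphi)\le0$.
\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec:reg} and the objects given by Lemma~\ref{lem:reg}. A dot denotes $d/dt$. Replacing $\varphi(a)$ by $\varphi(a_0^+,\dots,a_m^+)$, we may assume that $\Gamma(\varphi)\le0$ implies $\Sigma_\varphi\le0$ on all of $\ell^1(\Z)$. Put
\[
 y^\circ:=\big(1,2,3^{1/2},\dots,(N+1)^{1/N}\big).
\]
For $f(t)=1/t$ we have $y(t)=y^\circ/t$, and $\mu$ and $Q$ are constant. Enlarge $Y$ to a compact rational box in $\{1\}\times(1,\infty)^N$ that contains $y^\circ$.

\emph{Step 1. A function with known integral.} For $y\in\R_+^{N+1}$ define
\[
 F(y):=C_0y_0+\sum_{j=1}^N\Big(\frac{y_j^{j+1}}{y_0^j}-(j+1)y_j\Big).
\]
This function is convex and homogeneous, and $F(y^\circ)=C_0$. For $j\ge1$ its $j$th partial derivative is $(j+1)((y_j/y_0)^j-1)$. We can therefore fix an integer $C_0$ so large that all partial derivatives of $F$ are positive on $Y$. In particular, $F>0$ on $Y$. For every $f$ we have $\dot S_j/S_j=t^{-1}(y_j/y_0)^j$, which yields
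\begin{equation}\label{flat}
 F(y(t))=C_0f(t)-\frac d{dt}\sum_{j=1}^Njt\,y_j(t)\qquad\text{almost everywhere}.
\end{equation}

\emph{Step 2. The perturbation.} Write the coordinates of $X\in\R^m$ as $X^1,\dots,X^m$, and fix an integer $B\ge\max_i\sup|X_i|$. Define
\begin{gather*}
 \Theta(X,\tilde X):=\varphi(X^1,\tilde X)-m\sum_{l=2}^m|X^l-\tilde X^{l-1}|,\qquad
 \tau_i:=\min\big((\dot\chi_i)^-,(\dot\chi_{i+1})^+\big),\\
 \Psi:=\sum_{i\in\Z/3\Z}\Big(\tau_i\,\Theta(X_i,X_{i+1})-m|\chi_i\dot X_i|-2mB\,|\dot\chi_i+\tau_i-\tau_{i-1}|\Big).
\end{gather*}
We claim that $\Psi$ is a function of $y(t)$ alone. Indeed, $\mu=ty_1$, and the $j$th coordinate of $Q$ is $y_j^{2j}y_{j-1}^{1-j}y_{j+1}^{-1-j}$. By the chain rule, $\dot\chi_i$ and the coordinates of $\chi_i\dot X_i$ have the form
\[
 y_1\sum_{j=0}^Nh_j(Q)\,(y_j/y_0)^j,
\]
where the $h_j$ are compactly supported semialgebraic $C^1$ functions. On their supports, the numbers $y_1,\dots,y_N$ are comparable. Thus $\Psi$ is a homogeneous, semialgebraic, locally Lipschitz function on $\R_+^{N+1}$, and
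\begin{equation}\label{growth}
 |\Psi(y)|\le C_1\Big(|y|+\sum_{j=1}^N\frac{y_j^{j+1}}{y_0^j}\Big).
\end{equation}
The constant $C_1$ and the local Lipschitz constants can be chosen independently of $\varphi$. All observables are constant for $f(t)=1/t$, so $\Psi(y^\circ)=0$.

\emph{Step 3. The mean.} Let $z\in Y$, and let $y\ge z$ coordinatewise. By convexity, $F(y)-F(z)\ge c_1|y-z|$, with a constant $c_1>0$. It follows that
\[
 |\Psi(y)-\Psi(z)|\le C_2\big(F(y)-F(z)\big).
\]
For $|y-z|\le1$ this comes from the Lipschitz property. For $|y-z|\ge1$ it comes from \eqref{growth}, whose right-hand side is at most $C_1(F(y)+(N+2)|y|)$. Hence there is a rational $\varepsilon>0$, independent of $\varphi$, such that $F_\varphi:=F+\varepsilon\Psi$ satisfies $F_\varphi(y)\ge F_\varphi(z)>0$ for all such $y,z$. Define
\[
 K_0(y):=\max_{z\in Y}\Big(F_\varphi(z)\min_{0\le j\le N}\frac{y_j}{z_j}\Big),\qquad K:=\frac{K_0}{K_0(\one)} .
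\]
The function $K_0$ is positive, continuous, increasing, homogeneous and semialgebraic. Apart from $\varphi$, everything in its definition depends only on $m$, so a formula for $K$ can be computed from one for $\varphi$.

With $\theta:=\min_jy_j/z_j$ we have $y/\theta\ge z$, and so $F_\varphi(y)\ge\theta F_\varphi(z)$. Consequently
\begin{equation}\label{env}
 K_0\le F_\varphi\ \text{ everywhere},\qquad K_0=F_\varphi\ \text{ on the cone generated by }Y .
\end{equation}
Since $n\P_{-j}(1,\dots,\frac1n)\to y^\circ_j$, we get $\kappa(M)=K(y^\circ)=C_0/K_0(\one)$.

\emph{Step 4. The case $\Gamma(\varphi)\le0$.} For $X\in\R^m$, let $U(X)$ be the supremum of
\[
 \sum_{k\ge1}\varphi(a_k,\dots,a_{k+m})
\]
over all finitely supported real sequences with $(a_1,\dots,a_m)=X$. Then $U(0)=0$, the function $U$ is $m$-Lipschitz, and
\[
 \varphi(a_1,\dots,a_{m+1})+U(a_2,\dots,a_{m+1})\le U(a_1,\dots,a_m).
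\]
These facts give $\Theta(X,\tilde X)+U(\tilde X)\le U(X)$ for all $X,\tilde X\in\R^m$.

Let $x$ be a nonincreasing positive sequence, and let $f=x_i$ on $(i-1,i]$. Put $u_i:=U(X_i)+mB\in[0,2mB]$ and $W:=\sum_i\chi_iu_i\ge0$. The function $W$ is locally Lipschitz in $t$, and $W=O(t)$ as $t\to0$. Almost everywhere,
\begin{align*}
 \dot W&\le\sum_i\dot\chi_iu_i+m\sum_i|\chi_i\dot X_i|\\
 &\le\sum_i\tau_i(u_{i+1}-u_i)+2mB\sum_i|\dot\chi_i+\tau_i-\tau_{i-1}|+m\sum_i|\chi_i\dot X_i|\le-\Psi .
\end{align*}
Hence $\int_0^n\Psi(y(t))\,dt\le0$. As $K_0(y(t))$ is nonincreasing, \eqref{env} and \eqref{flat} give
\[
 \sum_{i=1}^nK_0(y(i))\le\int_0^nF_\varphi(y(t))\,dt\le C_0\sum_{i=1}^nx_i .
\]
Thus $\Hc_\infty(M)\le\kappa(M)$, and equality holds by Theorem~\ref{thm:PP}.

\emph{Step 5. The case $\Gamma(\varphi)>0$.} Take a finitely supported sequence with values in $[0,1]$ and with $\Sigma_\varphi>0$. Repeat it periodically, with at least $m$ zeros between the copies. Call the result $a$, and let $f=f_a$.

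By Lemma~\ref{lem:reg}(2), on $[t_s,t_{s+1}]$ we have $\tau_{s-1}=\dot\chi_s$ and $\tau_s=\tau_{s+1}=0$, and all the subtracted terms in $\Psi$ and in $\Theta(X_{s-1},X_s)$ vanish. Therefore
\[
 \int_{t_s}^{t_{s+1}}\Psi(y(t))\,dt=\varphi(a_{s-m-2},\dots,a_{s-2}).
\]
The sum of these numbers over a period is positive. With $p$ as in Lemma~\ref{lem:reg}(3), the functions $ty_j(t)$ are invariant under $t\mapsto4^pt$. By Lemma~\ref{lem:reg}(1), \eqref{env} and \eqref{flat}, there is $\eta>0$ such that
\begin{equation}\label{period}
 \int_T^{4^pT}K_0(y(t))\,dt=(C_0+\eta)\int_T^{4^pT}f\qquad(T>0).
\end{equation}
Put $x_i:=f(i)$. Then $x_n\ge y_0(n+1)$ and $\sum_{i\le n}x_i^{-j}\le S_j(n+1)$. Hence
\[
 K_0(\one)\,M(x_1,\dots,x_n)\ge\frac n{n+1}K_0(y(n+1))\ge\frac n{n+1}\int_{n+1}^{n+2}K_0(y(t))\,dt .
\]
Now $K_0(y(t))=O(1/t)$ and $\sum_{i\le n}x_i\le x_1+\int_1^nf$, while $\int_1^nf\to\infty$. Summing over $n$ and using \eqref{period}, we obtain $\Hc_\infty(M)\ge(C_0+\eta)/K_0(\one)>\kappa(M)$.
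\end{proof}

We can now prove the undecidability theorem.

\begin{thm}\label{thm:main}
There is $N\in\N$ such that, for each of the two classes below, an algorithm converts every Turing machine into a Hardy mean $M\in\Cc$ of that class, with
\[
 \Hc_\infty(M)=\kappa(M)\ \text{ if the machine never halts},\qquad
 \Hc_\infty(M)>\kappa(M)\ \text{ if it halts}.
\]
\begin{enumerate}[\rm(i)]
\item $M=\max(M_1,M_2)$, where $M_1,M_2\in\Cc$ are concave, and each is a minimum of finitely many rational linear combinations of $T_1,\dots,T_N$.
\item $M=K(\P_{-\infty},\P_{-1},\dots,\P_{-N})$, where $K$ is increasing, homogeneous and semialgebraic, and $K(\one)=1$.
\end{enumerate}
In case {\rm(i)} the mean $M_2$ is the same for all machines, and $\Hc_\infty(M_1)<\Hc_\infty(M_2)=\kappa(M)$ is a fixed rational multiple of $\ln2$. In case {\rm(ii)} the constant $\kappa(M)$ is an algebraic number computable from $K$.

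Consequently, in neither class is there an algorithm that decides the validity of \eqref{formula}, or the validity of \eqref{hardy} with a given constant.
\end{thm}

\begin{proof}
Take $d$ from Theorem~\ref{thm:PFA}, and put $m:=4d+11$ and $N:=2m+8$. Theorem~\ref{thm:PFA} and Proposition~\ref{prop:rule} convert a machine into rules $\varphi_1,\varphi_2$ and $\varphi=\max(\varphi_1,\varphi_2)$ of range $m$. We have $\Gamma(\varphi)>0$ if the machine halts, and $\Gamma(\varphi)=\varphi(\one)=0$ otherwise.

For (i), take $M_i:=M_{\varphi_i}$, so that $M=M_\varphi$, and apply Theorem~\ref{thm:trim}. The Hardy constants of $M_1$ and $M_2$ are given by Theorem~\ref{thm:PP}. For (ii), apply Theorem~\ref{thm:power}. In this case $M\le\P_{-1}$, so $M$ is a Hardy mean, and $\kappa(M)=K(y^\circ)$.
\end{proof}

With $d=25$ the proof gives $N=230$.

The next result shows that the obstruction lies only in exact comparison. Call $M\in\Cc$ \emph{$\beta$-stable}, where $\beta\in\N$, if
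\[
 M(\underbrace{x_k,\dots,x_k}_{k},x_{k+1},\dots,x_n)\ge\Big(1-\frac{\beta k}n\Big)M(x_1,\dots,x_n)
\]
whenever $x_1\ge\dots\ge x_n$ and $1\le k\le n$. A mean of class (i) is $2^N$-stable, since it ignores the largest $2^{-N}$ part of the entries. A mean of class (ii) is $1$-stable, since the above replacement keeps the minimum and multiplies $\sum x_i^{-j}$ by at most $n/(n-k)$.

\begin{thm}\label{thm:approx}
If $M\in\Cc$ is $\beta$-stable and $n>e^2\beta$, then
\[
 \Hc_n(M)\le\Hc_\infty(M)\le\frac{\ln n+2}{\ln(n/\beta)-2}\,\Hc_n(M).
\]
In both classes of Theorem~\ref{thm:main}, the Hardy constant can be computed to any prescribed accuracy.
\end{thm}

\begin{proof}
Let $x$ be nonincreasing and summable, and put $m_i:=M(x_1,\dots,x_i)$. For $h\in\N$ consider the vector $(x_h,x_h,x_{2h},\dots,x_{(n-1)h})$. If each of its first $l$ entries is repeated $h$ times, the result dominates $(x_h,\dots,x_h,x_{h+1},\dots,x_{lh})$. Stability therefore gives
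\[
 \sum_{l=\beta}^n\Big(1-\frac\beta l\Big)m_{lh}\le\Hc_n(M)\Big(x_h+\sum_{l=1}^{n-1}x_{lh}\Big).
\]
Sum this over $h$. By monotonicity, $l\sum_hx_{lh}\le|x|$ and $l\sum_hm_{lh}\ge\sum_im_i-nx_1$. Also $\sum_{l=\beta}^n(1/l-\beta/l^2)\ge\ln(n/\beta)-2>0$. Hence
\[
 \sum_im_i-nx_1\le\frac{\ln n+2}{\ln(n/\beta)-2}\,\Hc_n(M)\,|x| .
\]
Repeating every term of $x$ exactly $r$ times multiplies $|x|$ by $r$, multiplies $\sum m_i$ by at least $r$, and leaves $x_1$ unchanged. Dividing by $r$ and letting $r\to\infty$ removes the term $nx_1$.

In the two classes, $\Hc_n(M)$ is an algebraic number that can be found by quantifier elimination. This proves the last assertion.
\end{proof}

For power means much finer asymptotics of $\Hc_n$ are known; see \cite{dB63,Hua26}.

\section{Applications}

\subsection{Extensions of the P\'ales--Pasteczka theorem}
Concavity is a condition that can be verified by a finite computation for the means in question. The following corollary shows that no condition of this kind describes the exact range of \eqref{formula}.

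\begin{cor}
The following statements hold in each of the two classes of Theorem~\ref{thm:main}.
\begin{enumerate}[\rm(a)]
\item The means that violate \eqref{formula} can be recognized by a procedure that halts exactly on them. The means that satisfy it cannot.
\item For means violating \eqref{formula}, the least $n$ with $\Hc_n(M)>\kappa(M)$ is not bounded by any computable function of the formula defining $M$.
\item If ZFC is consistent, then there is a mean for which \eqref{formula} is true but not provable in ZFC.
\end{enumerate}
\end{cor}

\begin{proof}
The number $\Hc_n(M)$ is algebraic and computable. The number $\kappa(M)$ is a computable positive rational multiple of $\ln2$ in class (i), and a computable algebraic number in class (ii). As $\ln2$ is transcendental, the inequality $\Hc_n(M)>\kappa(M)$ is decidable for each $n$ in both cases. By Theorem~\ref{thm:PP}, formula \eqref{formula} fails exactly when this inequality holds for some $n$. This proves the first half of (a). If the second half of (a), or (b), were false, then Theorem~\ref{thm:main} would solve the halting problem.

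For (c), apply Theorem~\ref{thm:main}, which is provable in ZFC, to a machine that searches for a contradiction in ZFC, and use G\"odel's second incompleteness theorem.
\end{proof}

\subsection{The Hardy property}\label{sec:property}
All means in Theorem~\ref{thm:main} are Hardy means, so that theorem says nothing about the Hardy property itself. We now show how much this property encodes in the class $\Cc$.

Let $\Phi\colon[0,\infty)^{\{0,1,\dots\}}\to[0,\infty]$ be increasing and positively homogeneous, with $\Phi(a)=\sup_j\Phi(a_0,\dots,a_j,0,0,\dots)$. Let $\|\Phi\|\le\infty$ be the least constant such that
\[
 \sum_{k\in\Z}\Phi(a_k,a_{k-1},\dots)\le\|\Phi\|\sum_{k\in\Z}a_k\qquad(0\le a\in\ell^1(\Z)).
\]
Define $M^\Phi(x)$ to be the point of $[\min x,\max x]$ nearest to
\[
 \Phi\big(x^*(1),\tfrac12x^*(\tfrac12),\tfrac14x^*(\tfrac14),\dots\big).
\]
Then $M^\Phi\in\Cc$.

\begin{prop}\label{prop:Phi}
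We have $\frac12\|\Phi\|\le\Hc_\infty(M^\Phi)\le1+2\|\Phi\|$.
\end{prop}

\begin{proof}
Let $x$ be nonincreasing and summable, and put $a_i:=2^ix_{\lceil2^i\rceil}$ for $i\in\Z$. Then $|a|\le2|x|$. For $2^k\le n<2^{k+1}$ we have $2^{-j}x_{\lceil n2^{-j}\rceil}\le2^{-k}a_{k-j}$, and so
\[
 M^\Phi(x_1,\dots,x_n)\le x_n+2^{-k}\Phi(a_k,a_{k-1},\dots).
\]
Summation gives the upper estimate.

For the lower one, it suffices to consider a finitely supported $a\ge0$ and finitely many real numbers $0\le b_k\le\Phi(a_k,a_{k-1},\dots)$. Given $\delta>0$, shift all indices to the right so that they are positive and $2^{-k}b_k\le\delta$. Put
\[
 x_n:=\delta2^{1-n}+\sum_{i:\,2^i\ge n}2^{-i}a_i .
\]
Then $|x|=|a|+2\delta$ and $x_1\ge\delta$. For $2^{k-1}<n\le2^k$ we have $2^{-j}x_{\lceil n2^{-j}\rceil}\ge2^{-k}a_{k-j}$ for all $j\ge0$. Hence $M^\Phi(x_1,\dots,x_n)\ge2^{-k}b_k$, and $\frac12\sum b_k\le\Hc_\infty(M^\Phi)(|a|+2\delta)$.
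\end{proof}

\begin{cor}
Let $p\ge1$, let $(n_i)$ be a sequence of positive integers, and let
\[
 \Phi(a):=\sup_{l\ge1}\Big(\frac1l\sum_{i=1}^la_{n_i}^{1/p}\Big)^p .
\]
Then $\kappa(M^\Phi)=1$. The mean $M^\Phi$ is a Hardy mean if and only if the maximal operator $g\mapsto\sup_l\frac1l\sum_{i\le l}|g(\,\cdot-n_i)|$ is bounded on $\ell^p(\Z)$.
\end{cor}

\begin{proof}
For $x=(1,\dots,\frac1n)$ we have $2^{-j}x^*(2^{-j})\le\frac1n$, so $M^\Phi(x)=\frac1n$. The rest is Proposition~\ref{prop:Phi} with $a=|g|^p$, the power being taken termwise.
\end{proof}

By Calder\'on's transference principle \cite{Cal68}, this boundedness is equivalent to the $L^p$ maximal ergodic inequality along $(n_i)$. For $n_i=i$ the mean is a Hardy mean exactly when $p>1$, by the Hardy--Littlewood maximal theorem. For $n_i=i^2$ and $p>1$, its Hardy property is Bourgain's maximal theorem \cite{Bou89}. Any characterization of the Hardy means in $\Cc$ therefore yields a characterization of the sequences that satisfy the maximal ergodic inequality.

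Finally, comparison with concave means, which underlies \cite{Mul32,PalPer04,PP23a,PP23b}, does not reach all Hardy means.

\begin{cor}
There is a Hardy mean $M\in\Cc$ such that $M\le CM'$ holds for no constant $C$ and no Jensen concave Hardy mean $M'$.
\end{cor}

\begin{proof}
Take $M=M^\Phi$ with $n_i=i$ and $p=2$. Let $L\in\N$ and $n\ge2^{2^L}$. For $0\le l<L$ define $x^{(l)}\in\R_+^n$ by
\[
 x^{(l)}_i:=\frac1L+\sum\big\{2^j:\ 2^l<j\le2^{l+1},\ i\le\lceil n2^{-j}\rceil\big\}.
\]
Then $2^{-j}(x^{(l)})^*(2^{-j})\ge1$ for $2^l<j\le2^{l+1}$, whence $M(x^{(l)})\ge\frac14$. Moreover, $\sum_lx_i^{(l)}\le5n/i$.

Suppose that $M\le CM'$ for a Jensen concave mean $M'$. Being locally bounded and positive, $M'$ is concave and increasing. Therefore
\[
 M'\big(1,\dots,\tfrac1n\big)\ge\frac1L\sum_{l=0}^{L-1}M'\Big(\frac L{5n}x^{(l)}\Big)\ge\frac L{20Cn}.
\]
As $L$ is arbitrary, $\kappa(M')=\infty$. By Theorem~\ref{thm:PP}, $M'$ is not a Hardy mean.
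\end{proof}

\begin{thebibliography}{99}

\bibitem{BC03}
V.~D. Blondel and V.~Canterini.
Undecidable problems for probabilistic automata of fixed dimension.
{\em Theory Comput. Syst.}, 36:231--245, 2003.

\bibitem{BT00}
V.~D. Blondel and J.~N. Tsitsiklis.
The boundedness of all products of a pair of matrices is undecidable.
{\em Systems Control Lett.}, 41:135--140, 2000.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
{\em Real Algebraic Geometry}. Springer, Berlin, 1998.

\bibitem{Bou89}
J.~Bourgain.
Pointwise ergodic theorems for arithmetic sets.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 69:5--45, 1989.

\bibitem{dB63}
N.~G. de~Bruijn.
Carleman's inequality for finite series.
{\em Indag. Math.}, 25:505--514, 1963.

\bibitem{Cal68}
A.~P. Calder\'on.
Ergodic theory and translation-invariant operators.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 59:349--353, 1968.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
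{\em Inequalities}. Cambridge University Press, 1934.

\bibitem{Hir07}
M.~Hirvensalo.
Improved undecidability results on the emptiness problem of probabilistic and quantum cut-point languages.
In {\em SOFSEM 2007}, Lecture Notes in Comput. Sci. 4362, pages 309--319. Springer, 2007.

\bibitem{Hua26}
T.~Huang.
Finite Hardy phase theory for power means: an exact analytic shooting family through the Carleman parameter.
arXiv:2609.10598, 2026.

\bibitem{Jen19}
O.~Jenkinson.
Ergodic optimization in dynamical systems.
{\em Ergodic Theory Dynam. Systems}, 39:2593--2618, 2019.

\bibitem{Kaw26}
T.~Kawakubo.
Inequalities and equalities of means in constructive mathematics.
arXiv:2609.10593, 2026.

\bibitem{Mul32}
H.~P. Mulholland.
On the generalization of Hardy's inequality.
{\em J. London Math. Soc.}, 7:208--214, 1932.

\bibitem{NH69}
M.~Nasu and N.~Honda.
Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata.
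{\em Information and Control}, 15:250--273, 1969.

\bibitem{PP16}
Zs. P\'ales and P.~Pasteczka.
Characterization of the Hardy property of means and the best Hardy constants.
{\em Math. Inequal. Appl.}, 19(4):1141--1158, 2016.

\bibitem{PP18}
Zs. P\'ales and P.~Pasteczka.
On the best Hardy constant for quasi-arithmetic means and homogeneous deviation means.
{\em Math. Inequal. Appl.}, 21(2):585--599, 2018.

\bibitem{PP20}
Zs. P\'ales and P.~Pasteczka.
On Hardy type inequalities for weighted quasideviation means.
{\em Math. Inequal. Appl.}, 23(3):971--990, 2020.

\bibitem{PP23a}
Zs. P\'ales and P.~Pasteczka.
Estimating the Hardy constant of nonconcave Gini means.
{\em Math. Inequal. Appl.}, 26, 2023. arXiv:2112.01976.

\bibitem{PP23b}
Zs. P\'ales and P.~Pasteczka.
Estimating the Hardy constant of nonconcave homogeneous quasideviation means.
arXiv:2307.11559, 2023.

\bibitem{PalPer04}
Zs. P\'ales and L.-E. Persson.
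Hardy type inequalities for means.
{\em Bull. Austral. Math. Soc.}, 70(3):521--528, 2004.

\bibitem{Pas15}
P.~Pasteczka.
On negative results concerning Hardy means.
{\em Acta Math. Hungar.}, 146(1):98--106, 2015.

\bibitem{Pas20}
P.~Pasteczka.
On the integral approach to means and their Hardy property.
arXiv:2003.10953, 2020.

\bibitem{Rot24}
G.~Rote.
Probabilistic finite automaton emptiness is undecidable.
arXiv:2405.03035, 2024.

\bibitem{Tak81}
F.~Takens.
Detecting strange attractors in turbulence.
In {\em Dynamical Systems and Turbulence, Warwick 1980}, Lecture Notes in Math. 898, pages 366--381. Springer, 1981.

\end{thebibliography}

\end{document}
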